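\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Db}{\overline{D}}
\newcommand{\GWH}{G^{\mathrm{WH}}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Optimal Gain in Adaptive Estimation of Sparse Signals to Within a Sharp Universal Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much adaptive sensing can reduce the mean $q$th-power error in estimating the nonzero amplitudes of a Bernoulli--Gaussian signal. Wei and Hero bounded the gain from below using a two-stage policy and a Chernoff coefficient, and asked for upper bounds that improve on the oracle. We give an explicit upper bound $\Gb$ that holds for any number of stages and for arbitrary linear measurements. A greedy policy, which does not use the sparsity level, attains $\Gb/(1+\sqrt e)$ as the number of stages and the mean number of nonzero components grow. The factor $1+\sqrt e$ is the same for all sparsity levels, signal-to-noise ratios, prior means and powers $q$, and both sides of the comparison with $\Gb$ are sharp. For a vanishing fraction of nonzero components, the optimal gain lies between $e^{D}$ and $e^{D+1/2}$, where $D$ is a Kullback--Leibler divergence. The value $e^{D}$ always exceeds the Chernoff bound, can exceed the gain of every two-stage policy by an arbitrarily large factor, and is asymptotically exact for large prior means. For fixed sparsity, we show that no policy converges to the oracle at a faster rate than the known two-stage one, and we find the optimal constant to within a factor $e^{1/(q+3)}$.
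\end{abstract}

\begin{IEEEkeywords}
Adaptive sensing, sparse signals, fundamental limits, greedy policies, sequential analysis.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

A sensor that observes a sparse signal in stages can withdraw effort from components that appear to be zero and spend it on the others. Policies of this kind for estimating the nonzero amplitudes were developed in \cite{bashan,hitchings,multi}. Their benefit is measured by the \emph{gain}, the factor by which they reduce the error of uniform non-adaptive sensing.

Wei and Hero \cite{WH} gave the first analytical guarantee for this problem. Their main theorem bounds the two-stage gain from below in terms of a Chernoff coefficient. From it they obtain a rate of convergence to the gain of an oracle that knows the support, and a growth rate for the gain when the fraction of nonzero components vanishes. They leave open how much more is possible with additional stages, and whether there is an upper bound better than the oracle's. The upper bounds in later extensions to multi-class and dynamic targets \cite{newstadt1,newstadt2} are also based on oracles. We know of no published answer to either question.

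Fundamental limits are better understood for other tasks. For support recovery, distilled sensing \cite{haupt} is complemented by the lower bounds of Castro \cite{castro}, and Malloy and Nowak \cite{malloy} show that coordinate-wise sequential tests are governed by the divergence of the null from the alternative. Arias-Castro, Cand\`es and Davenport \cite{ACD} bound the minimax error over the whole vector. These results do not determine the Bayes error over the support, which depends on how much precision has already been acquired on each component that is wrongly discarded.

Our results are as follows. Let $N$ be the dimension, $p$ the mean fraction of nonzero components, $r$ the product of signal-to-noise ratio (SNR) and budget per component, and $s$ the squared ratio of prior mean to prior standard deviation. Theorem~\ref{thm:main} determines the optimal gain to within the factor $(1+\sqrt e)(1+O((Np)^{-1/2}))$, uniformly in $p$, $r$ and $s$. Theorem~\ref{thm:high} refines this by bounding the excess error over the oracle, with an asymptotically exact formula when $s/(1+r)\to\infty$. Corollary~\ref{cor:rate} deduces the optimal rate of convergence to the oracle. Theorem~\ref{thm:zero} treats $p\to0$, where the Chernoff coefficient is replaced by a Kullback--Leibler divergence. Proposition~\ref{prop:two} returns to two stages. It gives the exact two-stage gain, improves the guarantee of \cite{WH} at low SNR from $1+O(r^2)$ to $1+\Omega(r)$, and shows that the new bounds cannot be reached in two stages.

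Several of our tools are classical. Relaxing the budget to a constraint in expectation was proposed for this type of problem in \cite{hitchings}, and the converse is in the tradition of the change-of-measure arguments in \cite{wald,castro}. Stopping on a Gaussian mixture likelihood ratio goes back to tests of power one \cite{robbins,lerche}; see \cite{johnson} for Bayesian detection of a random drift. The use of Wald's second identity on curved boundaries is familiar from square-root boundaries \cite{shepp}. The main new observation is Lemma~\ref{lem:rule}: for the boundary on which the weighted posterior error is constant, this identity gives a non-asymptotic bound that nearly meets the converse.

Section~\ref{sec:prob} states the model and Section~\ref{sec:policy} describes the policies. Section~\ref{sec:results} contains the main results, Section~\ref{sec:num} evaluates them, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

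\section{Problem formulation}
\label{sec:prob}

We use the signal model of \cite{WH}. The pairs $(I_i,x_i)$, $i=1,\dots,N$, are i.i.d.\ with $\PP(I_i=1)=p\in(0,1]$. If $I_i=0$ then $x_i=0$, and if $I_i=1$ then $x_i\sim\mathcal N(\mu,\sigma^2)$. By symmetry we take $\mu\ge0$.

In stage $j=1,\dots,T$, a policy chooses a matrix $\mathbf A_j$ with $N$ columns, using past observations and possibly independent randomization, and observes
\begin{equation}\label{eq:obs}
\mathbf y_j=\mathbf A_j\mathbf x+\nu\,\mathbf n_j,
\qquad\text{subject to}\qquad \sum_{j=1}^T\|\mathbf A_j\|_F^2\le N .
\end{equation}
The $\mathbf n_j$ are independent standard Gaussian vectors. The model of \cite{WH} is the case of diagonal matrices, in which the square of the $i$th diagonal entry is the effort given to component $i$. Our upper bounds on the gain hold for general matrices, and all of our policies use diagonal ones.

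For $q>0$, the error of the final estimate $\hat{\mathbf x}$ is
\[
J=\E\Big\{\sum_{i=1}^N I_i|\hat x_i-x_i|^q\Big\}.
\]
Throughout the paper,
\[
r=\frac{\sigma^2}{\nu^2}>0,\qquad s=\frac{\mu^2}{\sigma^2},\qquad a=\frac q2,\qquad b=\frac{q+1}2,\qquad \gamma=\frac2{q+2}.
\]
Uniform non-adaptive sensing has error $J^{\rm na}=m_q\sigma^qNp\,(1+r)^{-a}$, where $m_q$ is the $q$th absolute moment of $\mathcal N(0,1)$. The gain of a policy is $J^{\rm na}/J$. We write $G_N^{(T)}$ for its supremum over $T$-stage policies and estimators, and $G_N=\sup_TG_N^{(T)}$.

\section{Effort allocation policies}
\label{sec:policy}

\subsection{Optimal policies}

We measure the sensing of one component by the \emph{time} $t$, equal to $r$ times its total effort. Its observations are then equivalent to samples of $Y_t=\theta t+W_t$, where $\theta=x_i/\sigma$ and $W$ is a standard Brownian motion. Let $\theta=0$ under $\PP_0$, let $\theta\sim\mathcal N(\sqrt s,1)$ under $\PP_1$, and put $\PP_p=p\PP_1+(1-p)\PP_0$. The likelihood ratio of $\PP_1$ to $\PP_0$ at time $t$ is
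\begin{equation}\label{eq:L}
L_t=\frac1{\sqrt{1+t}}\exp\left(\frac{(\sqrt s+Y_t)^2}{2(1+t)}-\frac s2\right).
\end{equation}

A \emph{rule} is a bounded stopping time $\tau$ of the filtration generated by $Y$ and an independent random element $\omega$. It has \emph{$T$ stages} if $\tau=\tau_T$, where $0=\tau_0\le\dots\le\tau_T$ and each $\tau_j$ is a function of $\omega,Y_{\tau_1},\dots,Y_{\tau_{j-1}}$. For any rule, the likelihood ratio of the stopped data is $L_\tau$, and under $\PP_1$ the posterior of $\theta$ is Gaussian with variance $1/(1+\tau)$. Since this posterior is symmetric and unimodal, its mean is the best estimate \cite[Lemma~2]{multi}, with error $m_q\E_1(1+\tau)^{-a}$. We call $\E_1(1+\tau)^{-a}$ the \emph{loss} of $\tau$ and define, for $p\in[0,1]$,
\begin{equation}\label{eq:V}
V(p,r)=\inf\big\{\E_1(1+\tau)^{-a}:\ \E_p\tau\le r\big\},
\qquad G(p)=\frac{(1+r)^{-a}}{V(p,r)} .
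\end{equation}
Restricting to $T$-stage rules defines $V^{(T)}(p,r)$ and $G^{(T)}(p)$. The following reduction is proved in Appendix~\ref{app:reduce}.

\begin{prop}\label{prop:reduce}
For every $N$, we have $G_N^{(T)}\le G^{(T)}(p)$ and $G_N\le G(p)\le G(0)$. As $N\to\infty$ with the other parameters fixed, $G_N^{(T)}\to G^{(T)}(p)$ and $G_N\to G(p)$. If $N\to\infty$ and $p\to0$ together, then $G_N\to G(0)$. The limits are unchanged if only diagonal matrices are allowed.
\end{prop}

\subsection{Threshold rules and the greedy policy}

The Kullback--Leibler divergence of $\PP_0$ from $\PP_1$ at time $t$ is
\begin{equation}\label{eq:D}
D(t)=-\E_0\log L_t=\frac12\log(1+t)+\frac{(s-1)t}{2(1+t)} .
\end{equation}
It increases from $D(0)=0$. We also use the concave function $\Db(t)=D(t)+\frac{t}{2(1+t)}$ and
\begin{equation}\label{eq:FK}
F(t)=\frac{e^{-D(t)}}{(1+t)^{a}},\qquad
K(t)=(1+t)e^{\Db(t)/a}=(1+t)^{1+\frac1q}\exp\left(\frac{st}{q(1+t)}\right).
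\end{equation}
The function $K$ is increasing and log-concave, and
\begin{equation}\label{eq:ratio}
K(t)^{-a}\le F(t)=e^{\frac t{2(1+t)}}K(t)^{-a}\le\sqrt e\,K(t)^{-a}.
\end{equation}

For $\alpha>0$ and $k\ge1$, define the \emph{threshold rule}
\[
\tau_{\alpha,k}=\min\Big\{k-1,\ \inf\{w\ge0: L_w(1+w)^{-a}\le\alpha\}\Big\}.
\]

\begin{lemma}\label{lem:rule}
The rule $\tau=\tau_{\alpha,k}$ has loss at most $k^{-a}+\alpha$. If $\alpha\ge F(t)$ for some $t\ge0$, then
\[
\E_0\tau\le t,\qquad \E_0\tau^2\le 2t^2+\frac{2k(1+t)}{q+s/(1+t)} .
\]
\end{lemma}
\begin{IEEEproof}
Put $U=1+\tau$. The loss is at most $k^{-a}+\E_0[L_\tau U^{-a};U<k]\le k^{-a}+\alpha$.

Now let $\alpha\ge F(t)$, $R=1+t$ and $c=(s+t)/R$. By \eqref{eq:L} and \eqref{eq:D},
\begin{equation}\label{eq:boundary}
2\log\frac{L_w(1+w)^{-a}}{F(t)}=\frac{(\sqrt s+Y_w)^2}{1+w}-c-(q+1)\log\frac{1+w}R .
\end{equation}
Continuity of paths gives $L_\tau U^{-a}\ge\min\{\alpha,1\}\ge F(t)$, and hence
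\[
(\sqrt s+Y_\tau)^2\ge cU+(q+1)U\log(U/R).
\]
The process $Z_w=(\sqrt s+Y_w)^2-s-w$ is a $\PP_0$-martingale with $Z_0=0$. Since $s-1=(c-1)R$, the last inequality can be written as
\begin{equation}\label{eq:Z}
Z_\tau\ge(c+q)(\tau-t)+(q+1)R\,\psi(U/R),\qquad \psi(x)=x\log x-x+1\ge0 .
\end{equation}
Taking expectations gives $\E_0\tau\le t$.

For the second moment we may assume $t>0$. We have $\E_0Z_{2t}^2=8st+8t^2=8tcR$. By \eqref{eq:Z}, optional stopping on $\{\tau>2t\}$, and the inequality $(z-h)_+\le z^2/(4h)$,
\[
(c+q)\,\E_0(\tau-2t)_+\le\E_0\big[Z_{2t}-(c+q)t;\ \tau>2t\big]\le\frac{2cR}{c+q}\le2R .
\]
The claim follows because $\tau^2\le2t\tau+k(\tau-2t)_+$ and $c\ge s/R$.
\end{IEEEproof}

The \emph{greedy policy} has $T$ stages of time $Nr/T$ each. A component that has received time $w$ has the index
\begin{equation}\label{eq:index}
X(w)=\min\{L_w/\sqrt e,\ 1\}\,(1+w)^{-a},
\end{equation}
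computed from its own observations. Each stage is given entirely to one component of largest index. The final estimates are the posterior means given $I_i=1$. The index involves neither $p$ nor the remaining budget. We denote the gain of this policy by $G^{\rm gr}_{N,T}$.

\subsection{Oracle and Chernoff bounds}

Let $C_p^\gamma(t)=\E_0[L_t^\gamma(pL_t+1-p)^{1-\gamma}]$ be the Chernoff coefficient between $\PP_1$ and $\PP_p$ at time $t$. In our notation, the bounds of \cite[Thm.~1, Cor.~1 and Sec.~III-B]{WH} are
\begin{equation}\label{eq:WH}
\GWH(p):=\left[1+\frac r{r+1}\max_{\lambda\in[0,1]}\Big(C_p^\gamma(r\lambda)^{-\frac1{1-\gamma}}-1\Big)(1-\lambda)\right]^{a}
\le G^{(2)}(p)\le\left(\frac{1+r/p}{1+r}\right)^{a}.
\end{equation}
They are used below only for comparison. Concavity in $p$ and Jensen's inequality give
\begin{equation}\label{eq:CD}
C_p^\gamma(t)\ge p+(1-p)C_0^\gamma(t)\ge C_0^\gamma(t)\ge e^{-\gamma D(t)} .
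\end{equation}

\section{Performance guarantees}
\label{sec:results}

Suppose that zero components receive mean time $t$. The budget then limits the mean of $1+\tau$ on nonzero components to
\[
B(t)=1+t+\frac{r-t}p .
\]
A large $t$ makes $B(t)$ small, while a small $t$ causes nonzero components to be discarded early. The main theorem balances these two effects.

\subsection{Estimation gain: arbitrary sparsity and SNR}

\begin{theorem}\label{thm:main}
Let $p\in(0,1]$, $r>0$, $s\ge0$ and $q>0$. Let $t^*=r\lambda^*\in(0,r]$ be the unique solution of
\begin{equation}\label{eq:tstar}
(1-p)(1+t)+pK(t)=1+r,
\end{equation}
equivalently $K(t)=B(t)$, and put
\begin{equation}\label{eq:Gb}
\Gb=\left[\frac{K(t^*)}{1+r}\right]^{q/2}
=\left[1+\frac r{r+1}\Big(\frac1p-1\Big)(1-\lambda^*)\right]^{q/2}.
\end{equation}
\begin{enumerate}
\item[(a)] For every $N$, every policy has gain at most $\Gb$.
\item[(b)] There is a constant $c_q$, depending only on $q$, such that whenever $Np\ge1$,
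\[
G_N\ge\liminf_{T\to\infty}G^{\rm gr}_{N,T}\ge\frac{\Gb}{(1+\sqrt e)\,\big(1+c_q/\sqrt{Np}\big)} .
\]
\item[(c)] Consequently
\[
\frac{\Gb}{1+\sqrt e}\le G(p)\le\Gb .
\]
For each $q$, the infimum of $G(p)/\Gb$ over $(p,r,s)$ with $p<1$ is $1/(1+\sqrt e)$, and the supremum is $1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $k^*=K(t^*)$.

(a) The function $(u,y)\mapsto y^2/(2u)-b\log u$ is convex for $u>0$, and so is its exponential. Every rule has $\E_0Y_\tau=0$. Hence \eqref{eq:L} and Jensen's inequality give
\begin{equation}\label{eq:converse}
\E_1(1+\tau)^{-a}=\E_0\exp\left(\frac{(\sqrt s+Y_\tau)^2}{2(1+\tau)}-b\log(1+\tau)-\frac s2\right)\ge K(\E_0\tau)^{-a}.
\end{equation}
Let $\E_p\tau\le r$. If $\E_0\tau\le t^*$, the loss is at least $(k^*)^{-a}$ by \eqref{eq:converse}. Otherwise \eqref{eq:tstar} gives $\E_1(1+\tau)\le k^*$, and convexity of $u^{-a}$ yields the same bound. Thus $G(p)\le\Gb$, and Proposition~\ref{prop:reduce} applies.

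(b) Attach an independent process $Y$ to each component, which the policy reads on a grid of spacing $Nr/T$. For $k>0$, let $\tau_j(k)$ be the first time, not necessarily on the grid, at which the index of component $j$ is at most $k^{-a}$. For $k\ge1$ this is the threshold rule with $\alpha=\sqrt e\,k^{-a}$, and for $k<1$ it is zero. In both cases, using Lemma~\ref{lem:rule} in the first,
\begin{equation}\label{eq:level}
\E_1(1+\tau_j(k))^{-a}\le(1+\sqrt e)\,k^{-a}.
\end{equation}
We bound the error on component $1$; the argument is the same for the others. Define
\begin{equation}\label{eq:khat}
\hat k=\sup\Big\{k\in[1,k^*]:\ k-1+\sum_{j=2}^N\tau_j(k)<Nr\Big\}.
\end{equation}
The set contains $k=1$, and $\hat k$ is independent of component $1$.

Fix $\rho\in(0,1)$ and a realization of the paths. Some $k>\rho\hat k$ belongs to the set in \eqref{eq:khat}, so $\sum_{j=1}^N\tau_j(k)<Nr$. By continuity, the index of component $j$ is strictly below $(\rho\hat k)^{-a}$ on an interval starting at $\tau_j(k)$. Let $w_j$ be the first grid time at which this index is at most $(\rho\hat k)^{-a}$. Then $\sum_jw_j\le Nr$ for all large $T$. The greedy policy does not advance any component $j$ beyond $w_j$ until every component has reached its own such time. Hence component $1$ receives time at least $w_1\ge\tau_1(\rho\hat k)$ for all large $T$.

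By the reverse Fatou lemma, independence and \eqref{eq:level}, the upper limit of the loss on component $1$ is at most $(1+\sqrt e)\rho^{-a}\E\,\hat k^{-a}$. Lemma~\ref{lem:tail} in Appendix~\ref{app:tail} shows that
\[
\E(k^*/\hat k)^a\le\int_0^\infty\big(e^{\beta\eta}+\eta x\big)^ae^{-x}\,dx,
\qquad \eta=\frac1{\sqrt{Np}},\quad\beta=2\Big(1+\frac1q\Big)^2 .
\]
The integral equals $1$ at $\eta=0$ and has a bounded derivative for $\eta\in[0,1]$, so it is at most $1+c_q\eta$. Letting $\rho\to1$ proves (b).

(c) The inequalities follow from (a), (b) and Proposition~\ref{prop:reduce}. Their sharpness is proved in Appendix~\ref{app:sharp}.
\end{IEEEproof}

\begin{remark}
The oracle bound is \eqref{eq:Gb} with $\lambda^*$ replaced by $0$, so $\Gb$ is strictly smaller whenever $p<1$. Unlike the oracle bound, $\Gb$ stays bounded as $p\to0$. Some lower bound on $N$ is needed in (b), since $G_1=1$.
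\end{remark}

\subsection{Estimation gain: large $N$ and large divergence}

Let $V^o=(1+r/p)^{-a}$ be the oracle loss, and define
\[
\Psi=\min_{0\le t\le r}\big\{B(t)^{-a}+F(t)\big\},\qquad
\underline\Psi=\min_{0\le t\le r}\big\{B(t)^{-a}+K(t)^{-a}\big\}.
\]
By \eqref{eq:ratio}, the differences $\Psi-V^o$ and $\underline\Psi-V^o$ are within a factor $\sqrt e$ of each other. The next result, proved in Appendix~\ref{app:high}, shows that the two sources of error in Theorem~\ref{thm:main} become additive when the divergence is large.

\begin{theorem}\label{thm:high}
For all parameter values with $p>0$, we have $V(p,r)\le\Psi$. Now fix $q$, and let $(p,r,s)$ vary in any way such that $\limsup p<1$, $r/p\to\infty$ and $D(r)\to\infty$. Then
\begin{equation}\label{eq:high}
(1-o(1))(\underline\Psi-V^o)\le V(p,r)-V^o\le\Psi-V^o .
\end{equation}
If in addition $s/(1+r)\to\infty$, then $V(p,r)-V^o=(1-o(1))(\Psi-V^o)$.
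\end{theorem}

By \eqref{eq:Gb}, \eqref{eq:converse} and Proposition~\ref{prop:reduce}, the gain $G(p)$ is at most each of $p^{-a}$, $(1+r/p)^a$ and $e^{D(r)+1/2}$. Hence \eqref{eq:high} applies along every sequence on which the gain tends to infinity. It also applies for fixed $p<1$ and $r\to\infty$, where it takes the following form.

\begin{corollary}\label{cor:rate}
Fix $p\in(0,1)$, $s$ and $q$, and define $A(r)$ by
\[
G(p)=\left(\frac1p\right)^{q/2}\left(1-A(r)\,\frac{(1-p)^{\frac{q+1}{q+3}}}{p^{\frac q{q+3}}}\,e^{-\frac s{q+3}}\,r^{-\frac1{q+3}}\right).
\]
Then, as $r\to\infty$,
\[
A_*-o(1)\le A(r)\le e^{\frac1{q+3}}A_*+o(1),\qquad
A_*=\frac{q+3}2\left(\frac q{q+1}\right)^{\frac{q+1}{q+3}} .
\]
\end{corollary}

The rate $r^{-1/(q+3)}$ attained in \cite[Thm.~2]{WH} is therefore optimal among all policies. The constant there is $A_1=\frac{q+3}2\big((q+2)^{q+2}q^{-q}\big)^{\frac1{2(q+3)}}$, which exceeds $e^{1/(q+3)}A_*$ for every $q$ because $(1+1/q)^{q+1}>e$. For mean squared error, $A_1\approx3.79$, while the bounds in Corollary~\ref{cor:rate} are approximately $1.96$ and $2.39$.

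\subsection{Estimation gain: large $N$ and vanishing $p$}

\begin{theorem}\label{thm:zero}
For all $r>0$, $s\ge0$ and $q>0$, we have $e^{D(r)}\le G(0)\le e^{\Db(r)}$, that is,
\begin{equation}\label{eq:zero}
\sqrt{1+r}\,\exp\left(\frac{(s-1)r}{2(1+r)}\right)\le G(0)\le\sqrt{1+r}\,\exp\left(\frac{sr}{2(1+r)}\right).
\end{equation}
The lower bound is always strictly larger than $\GWH(0)$. For fixed $q$, we have $G(0)/e^{D(r)}\to1$ whenever $s/(1+r)\to\infty$. If $r$ is bounded away from zero, this condition is also necessary.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:rule} with $\alpha=F(r)$ and $k\to\infty$ gives $V(0,r)\le F(r)$, and \eqref{eq:converse} gives $V(0,r)\ge K(r)^{-a}$. These are the bounds in \eqref{eq:zero}. Since $\gamma/(1-\gamma)=1/a$, it follows from \eqref{eq:CD} that, for every $p$,
\begin{equation}\label{eq:WHupper}
\GWH(p)\le\Big[1+\frac r{r+1}\big(e^{D(r)/a}-1\big)\Big]^a<e^{D(r)} .
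\end{equation}
The last two assertions are proved in Appendix~\ref{app:zero}.
\end{IEEEproof}

The two sides of \eqref{eq:zero} do not depend on $q$, and their ratio is less than $\sqrt e$. As $r\to\infty$, they place the coefficient of $e^{s/2}\sqrt r$ between $e^{-1/2}\approx0.61$ and $1$. The coefficient guaranteed by \cite[Thm.~3]{WH} is $3^{-3/2}\approx0.19$ for $q=2$. As $r\to0$, the lower bound is $1+sr/2+O(r^2)$, whereas the guarantee in \cite{WH} is $1+(1-\gamma)sr^2/8+O(r^3)$.

\subsection{Estimation gain: two stages}

The final result concerns two-stage policies. Unlike \cite{WH}, it does not assume that the first stage is uniform. Let $h_t=L_t/(pL_t+1-p)$. The proof is in Appendix~\ref{app:two}.

\begin{prop}\label{prop:two}
\begin{enumerate}
\item[(a)] For $p>0$, the limiting two-stage gain is $(1+r)^{-a}/V^{(2)}(p,r)$, where
\[
V^{(2)}(p,r)=\sup_{c>0}\ \inf_{t\ge0}\ \E_p\big[h_tU^{-a}+c\,(U-1-r)\big],
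\qquad U=\max\big\{1+t,\ (ah_t/c)^\gamma\big\}.
\]
\item[(b)] For fixed $p<1$, $s>0$ and $q$, there is $\delta>0$ such that $G^{(2)}(p)\ge1+\delta r$ for all small $r$.
\item[(c)] For every $N$ and $p$,
\begin{equation}\label{eq:two}
G_N^{(2)}\le\sqrt{1+r}\,\exp\left(\frac{(1-\gamma)sr}{2(1+(1-\gamma)r)}\right).
\end{equation}
\end{enumerate}
\end{prop}

For fixed $p>0$, the closed-form lower bounds of Theorems~\ref{thm:main} and~\ref{thm:high} need not exceed $\GWH(p)$ when the gain is small. Parts (a) and (b) cover that range: (a) replaces the Chernoff bound by an equality, and (b) improves its order, since $\GWH(p)=1+O(r^2)$ by \eqref{eq:WHupper}. Comparing \eqref{eq:two} with \eqref{eq:zero} shows that, for fixed $r$ and vanishing $p$, every two-stage policy falls short of the optimum by a factor exponential in $s$.

\section{Numerical comparison}
\label{sec:num}

Table~\ref{tab} evaluates the formulas for $q=2$, vanishing $p$, and the value $s=16$ used in the simulations of \cite{WH}. No simulation is involved. The oracle bound is infinite in this regime.

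\begin{table}[ht]
\centering
\caption{Bounds on the gain for $q=2$, $s=16$ and $p\to0$, to three significant figures}
\label{tab}
\begin{tabular}{c|c|c|c|c}
$r$ & Chernoff lower bound \eqref{eq:WH} & Two-stage upper bound \eqref{eq:two} & Lower bound \eqref{eq:zero} & Upper bound \eqref{eq:zero}\\ \hline
$0.1$ & $1.01$ & $1.54$ & $2.07$ & $2.17$\\
$1$ & $2.11$ & $20.4$ & $60.1$ & $77.2$\\
$10$ & $225$ & $2610$ & $3030$ & $4780$
\end{tabular}
\end{table}

For $p=0.01$ and $r=1$ with the same $q$ and $s$, the lower bound in \eqref{eq:WH} is below $2.2$ and the oracle bound is $50.5$. Theorem~\ref{thm:high} with $t=0.6$ raises the lower bound to $9.3$, and Theorem~\ref{thm:main} reduces the upper bound to $\Gb\approx20.6$.

\section{Conclusion and future work}
\label{sec:concl}

The best gain available from adaptive linear sensing of a Bernoulli--Gaussian signal is given, up to the factor $1+\sqrt e$, by the solution of one scalar equation. A greedy policy with component-wise measurements attains this performance without knowing the sparsity level. For very sparse signals the relevant measure of detectability is a Kullback--Leibler divergence. The smaller exponent given by the Chernoff coefficient reflects the restriction to two stages.

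The exact limiting gain is the value of the stopping problem \eqref{eq:V}, for which we have no closed form in general. In particular, Corollary~\ref{cor:rate} confines the optimal constant to an interval but does not identify it. We have also not treated the case $Np<1$ beyond the converse, or non-Gaussian amplitudes, for which the identity behind Lemma~\ref{lem:rule} is unavailable.

\appendices

\section{Proof of Proposition~\ref{prop:reduce}}
\label{app:reduce}

\emph{Upper bounds.} Given a $T$-stage policy, we construct a $T$-stage rule that simulates it. Let $\omega$ contain a uniformly random index $i$, the components $x_l$ for $l\ne i$ drawn from the prior, the randomization of the policy, and independent standard Gaussian vectors $\tilde{\mathbf n}_j$. Set $x_i=\sigma\theta$.

When the policy selects $\mathbf A_j$, let $\mathbf u$ be $\sqrt r$ times its $i$th column, and put $d=\|\mathbf u\|^2$ and $\tau_j=\tau_{j-1}+d$. Writing $\mathbf x_{-i}$ for $\mathbf x$ with its $i$th entry set to zero, return the observation
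\[
\frac{\mathbf y_j}\nu=\frac{\mathbf A_j\mathbf x_{-i}}\nu+\frac{\mathbf u}d\,(Y_{\tau_j}-Y_{\tau_{j-1}})+\tilde{\mathbf n}_j-\frac{\mathbf u\mathbf u^{\mathsf T}}d\,\tilde{\mathbf n}_j ,
\]
omitting the terms containing $\mathbf u$ if $d=0$. By the strong Markov property, its conditional law given $\mathbf x$ and the earlier observations is that in \eqref{eq:obs}. Thus under $\PP_p$ the simulation has the law of the original experiment, with $i$ independent of it.

The budget constraint gives $\tau_T\le Nr$ and, on averaging over $i$, $\E_p\tau_T\le r$. The estimate $\hat x_i$ is a function of the stopped data, so
\[
J=Np\,\E_1|\hat x_i-x_i|^q\ge m_q\sigma^qNp\,\E_1(1+\tau_T)^{-a}.
\]
This proves $G_N^{(T)}\le G^{(T)}(p)$ and $G_N\le G(p)$. A rule with $\E_p\tau\le r$ has either $\E_0\tau\le r$ or $\E_1\tau\le r$. In the second case its loss is at least $(1+r)^{-a}\ge V(0,r)$. Hence $G(p)\le G(0)$.

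\emph{Limits.} Randomization makes $V$ and $V^{(T)}$ convex in $r$, and therefore continuous for $r>0$. It thus suffices to consider rules with $\E_p\tau<r$. Rounding such a rule up to a fine grid preserves this inequality and does not increase the loss. The rounded rule can be implemented in finitely many stages, because the path between grid points can be simulated by Brownian bridges, whose law does not depend on $\theta$.

Apply independent copies of a $T$-stage rule with $\E_p\tau<r$ to all components in parallel, and abandon sensing if the next stage would exceed the budget. Since $\tau$ is bounded, Chebyshev's inequality shows that the probability of abandoning, given $I_i=1$, tends to zero. Since $(1+t)^{-a}\le1$, the loss converges to that of $\tau$. If $p\to0$, start from a rule with $\E_0\tau<r$. Then $\E_p\tau\to\E_0\tau$, and the same argument applies. \hfill\IEEEQED

\section{Tail bound}
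\label{app:tail}

\begin{lemma}\label{lem:tail}
Let $\eta=(Np)^{-1/2}\le1$ and $\beta=2(1+1/q)^2$. The variable $\hat k$ in \eqref{eq:khat} satisfies
\[
\PP\big(k^*/\hat k>e^{\beta\eta}+\eta x\big)\le e^{-x},\qquad x\ge0 .
\]
\end{lemma}
\begin{IEEEproof}
Let $z=e^{\beta\eta}+\eta x$ and $k=k^*/z$. The event is empty unless $k>1$, so we may write $k=K(t)$ with $0<t<t^*$. Put $R=1+t$ and
\[
g=(\log K)'(t)=\frac{q+1+s/R}{qR}.
\]
Concavity of $\log K$ gives $t^*-t\ge(\log z)/g$. Concavity of $\Db$ gives $tg\le1+\Db(t)/a\le k/R$, and hence $t^2g\le k$.

By \eqref{eq:ratio}, Lemma~\ref{lem:rule} applies to $\tau=\tau_j(k)$ with this $t$. Therefore $\E_0\tau\le t$ and
\[
g\,\E_0\tau^2\le2k+2k\,\frac{q+1}{q^2}\le\beta k .
\]
Using also $\tau\le k-1$ and $r=(1-p)t^*+p(k^*-1)$, we obtain
\[
\frac{r-\E_p\tau}k\ge\frac{(1-p)\log z}{gk}+p(z-1),\qquad
\frac{\E_p\tau^2}{k^2}\le\frac{(1-p)\beta}{gk}+p .
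\]
Since $e^y\le1+y+y^2$ on $[0,1]$ and $\log z\ge\beta\eta$,
\[
\log\E_pe^{\eta(\tau-r)/k}\le-\eta\,\frac{r-\E_p\tau}k+\eta^2\,\frac{\E_p\tau^2}{k^2}\le-\eta p\,(z-1-\eta).
\]
If $\hat k<k$, then $\sum_{j=1}^N(\tau_j(k)-r)\ge-k$. By Markov's inequality, this has probability at most
\[
\exp\big(\eta-Np\,\eta(z-1-\eta)\big)=\exp\Big(-\frac{z-1-\eta-\eta^2}\eta\Big)\le e^{-x},
\]
where the last step uses $e^{\beta\eta}\ge1+2\eta\ge1+\eta+\eta^2$.
\end{IEEEproof}

\section{Loss due to early stopping}
\label{app:early}

The next lemma strengthens \eqref{eq:converse}. It shows that the loss bounded there is incurred on paths that stop early, and it removes the gap between $K^{-a}$ and $F$ when the prior mean is large.

\begin{lemma}\label{lem:early}
Let $\tau$ be a rule. Put $U=1+\tau$, $t=\E_0\tau$, $R=1+t$ and $\xi=s/R$.
\begin{enumerate}
\item[(a)] For $H\ge2$, we have $\E_1[U^{-a};U\le HR]\ge(1-2e^{-H/4})K(t)^{-a}$.
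\item[(b)] For fixed $q$, we have $\E_1[U^{-a};U\le3R]\ge(1-o(1))F(t)$ as $\xi\to\infty$, uniformly over $s$ and $\tau$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\cE=\{U\le HR\}$, $\tau'=\min\{\tau,HR-1\}$, $x=(1+\tau')/R$ and $y=Y_{\tau'}/\sqrt R$. By \eqref{eq:L},
\[
\E_1[U^{-a};\cE]=K(t)^{-a}\,\E_0[e^\Delta;\cE],\qquad
\Delta=\frac{(\sqrt\xi+y)^2}{2x}-\frac\xi2-b\log x .
\]
Write $\Delta=\ell+Q$, where
\[
\ell=\sqrt\xi\,y-\Big(b+\frac\xi2\Big)(x-1),\qquad
Q=\frac{\big(y-\sqrt\xi\,(x-1)\big)^2}{2x}+b(x-1-\log x)\ge0 .
\]
Since $\E_0y=0$ and $\E_0x\le1$, we have $\E_0\ell\ge0$. On $\cE^c$, $\ell$ equals
\[
\ell_H=\sqrt{\xi/R}\;Y_{HR-1}-(b+\xi/2)(H-1),
\]
which is Gaussian under $\PP_0$ with variance at most $\xi H$. Using $(1+z)_+\le2e^{(z-1)/2}$ and $b\ge1/2$,
\begin{equation}\label{eq:lH}
\E_0(1+\ell_H)_+\le2\,\E_0e^{(\ell_H-1)/2}\le2e^{-H/4-\xi(H-2)/8}.
\end{equation}

(a) We have $\E_0[e^\Delta;\cE]\ge\E_0[1+\ell;\cE]\ge1-\E_0(1+\ell_H)_+$, and \eqref{eq:lH} applies.

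(b) Take $H=3$, put $v=t/R\in[0,1)$, and consider any sequence of instances with $\xi\to\infty$. Define $S$ by
\[
e^{\Delta-v/2}\,\mathbf 1_\cE=1-\frac v2+\ell+S .
\]
Since $F(t)=e^{v/2}K(t)^{-a}$ and $\E_0\ell\ge0$, it suffices to prove that $\E_0S\ge v/2-o(1)$.

On $\cE$ we have $S=Q+\chi(\Delta-v/2)\ge0$, where $\chi(z)=e^z-1-z$. On $\cE^c$ we have $S\ge-1-\ell_3$. By \eqref{eq:lH}, the negative part of $S$ has vanishing mean, and $\ell_3\to-\infty$ in probability.

Fix $M>0$. Then $\PP_0(\cE^c,\,S\le M)\to0$. On $\cE\cap\{S\le M\}$, both $Q$ and $\chi(\Delta-v/2)$ are at most $M$, so $|\ell|$ is bounded by a constant depending only on $M$. Now $w\mapsto Y_{Rw}/\sqrt R$, $0\le w\le3$, is a standard Brownian motion under $\PP_0$, so $y$ is bounded in probability. Solving the definition of $\ell$ for $x$ shows that, on this event,
\[
\sqrt\xi\,(x-1)=2y+o_P(1),\qquad x=1+o_P(1),\qquad S\ge Q\ge y^2/2-o_P(1).
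\]
Moreover $(\tau'-t)/R=x-1$. Uniform continuity of the same Brownian motion therefore gives $y=\zeta+o_P(1)$ on the event, where $\zeta=Y_t/\sqrt R\sim\mathcal N(0,v)$.

Thus, for each $\epsilon>0$, we have $S\ge\min\{M,\zeta^2/2\}-\epsilon$ with probability tending to one. It follows that $\E_0S\ge\E_0\min\{M,\zeta^2/2\}-\epsilon-o(1)$. As $M\to\infty$, the first term tends to $v/2$ uniformly in $v\in[0,1]$, which completes the proof.
\end{IEEEproof}

\section{Proofs of Theorem~\ref{thm:high} and Corollary~\ref{cor:rate}}
\label{app:high}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:high}]
For $t\in[0,r]$, take the threshold rule with $\alpha=F(t)$ and $k=B(t)$. By Lemma~\ref{lem:rule}, it has $\E_p\tau\le(1-p)t+p(k-1)=r$ and loss at most $B(t)^{-a}+F(t)$. Hence some feasible rule has loss at most $\Psi$.

For the lower bounds, fix $\lambda\in(0,1)$. Concavity of $\Db$ gives $D(\lambda r)\ge\lambda D(r)-1/2\to\infty$, and the choice $t=\lambda r$ gives
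\[
(1+r)^a\Psi\le\Big(\frac{p+p/r}{1-\lambda}\Big)^a+\lambda^{-a}e^{-D(\lambda r)} .
\]
Since $\lambda$ is arbitrary, $(1+r)^a\Psi\le p^a+o(1)$.

Consider any feasible rule with loss at most $\Psi$. All $o(1)$ terms below are uniform over such rules. Put $U=1+\tau$, $t=\E_0\tau$, $R=1+t$ and $k=B(t)$. Feasibility gives $\E_1U\le k$. Therefore $k^{-a}\le\Psi$, and
\[
(1-p)\frac Rk=\frac{1+r}k-p\le o(1).
\]
Hence $H=\sqrt{k/R}\to\infty$, and in particular $t<r$ eventually. For every $u>0$,
\[
u^{-a}\ge k^{-a}-ak^{-a-1}(u-k)+\big(1-(1+a)H^{-a}\big)u^{-a}\,\mathbf 1\{u\le HR\}.
\]
For $u>HR$ this is the tangent inequality. For $u\le HR=k/H$ it holds because the tangent is at most $(1+a)k^{-a}\le(1+a)H^{-a}u^{-a}$. Taking $\E_1$ and applying Lemma~\ref{lem:early}(a),
\[
\E_1U^{-a}-V^o\ge\big(B(t)^{-a}-V^o\big)+(1-o(1))K(t)^{-a}\ge(1-o(1))(\underline\Psi-V^o),
\]
where we used $B(t)^{-a}\ge V^o$. If $s/(1+r)\to\infty$, then $s/R\to\infty$. Lemma~\ref{lem:early}(b) then replaces $K(t)^{-a}$ by $F(t)$, and $\underline\Psi$ by $\Psi$.
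\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:rate}]
We have
\[
\frac{\underline\Psi-V^o}{V^o}=\min_{0\le t\le r}\left\{\Big(1-\frac{(1-p)t}{r+p}\Big)^{-a}-1+\Big(1+\frac rp\Big)^aK(t)^{-a}\right\}.
\]
The choice $t=r^{(q+2)/(q+3)}$ shows that the minimum tends to zero, so a minimizer has $t\to\infty$ and $\lambda=t/r\to0$. In this range the expression in braces equals
\[
(1+o(1))\big\{a(1-p)\lambda+p^{-a}e^{-s/2}r^{-1/2}\lambda^{-b}\big\}.
\]
The minimum of $c_1\lambda+c_2\lambda^{-b}$ over $\lambda>0$ is $(1+b)(c_1/b)^{b/(1+b)}c_2^{1/(1+b)}$. Here it is attained at $\lambda$ of order $r^{-1/(q+3)}$, which lies in the stated range, and it yields the constant $A_*$. For $\Psi$, the coefficient $c_2$ is multiplied by $\sqrt e$, so the minimum is multiplied by $e^{1/(q+3)}$. The result follows from \eqref{eq:high} and $G(p)=p^{-a}(1+O(1/r))V^o/V(p,r)$.
\end{IEEEproof}

\section{Sharpness of the constants in Theorem~\ref{thm:main}}
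\label{app:sharp}

For fixed $p<1$ and $r\to\infty$, Corollary~\ref{cor:rate} gives $G(p)\to p^{-a}$, while $G(p)\le\Gb\le p^{-a}$. Hence the supremum of $G(p)/\Gb$ is $1$.

For the infimum, let $n\to\infty$ and choose $s$, $p$ and $r$ successively by
\[
s=n^2,\qquad\frac{1-p}p=\sqrt e\,K'(n),\qquad1+r=(1-p)(1+n)+pK(n).
\]
Then $t^*=n$. Since $K'(n)\ge K(n)/(1+n)\to\infty$, we have $p\to0$ and $pK(n)\le1+n$. Thus $n\le r\le2n+1$, all the hypotheses of Theorem~\ref{thm:high} hold, and $V(p,r)=(1-o(1))\Psi$.

We bound $\Psi$ from below. For $t\le\sqrt n$, monotonicity of $K(t)/(1+t)$ gives
\[
F(t)K(n)^a\ge\Big(\frac{1+n}{1+\sqrt n}\Big)^a\to\infty .
\]
For $t>\sqrt n$, \eqref{eq:ratio} gives $F(t)\ge(1-o(1))\sqrt e\,K(t)^{-a}$ uniformly. The function $B(t)^{-a}+\sqrt e\,K(t)^{-a}$ is convex on $[0,r]$. Its derivative vanishes at $t=n$, because $B(n)=K(n)$ and $B'=-(1-p)/p$. Its minimum is therefore $(1+\sqrt e)K(n)^{-a}$. Consequently
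\[
\Gb/G(p)=K(n)^a\,V(p,r)\ge1+\sqrt e-o(1).
\]
\hfill\IEEEQED

\section{Completion of the proof of Theorem~\ref{thm:zero}}
\label{app:zero}

Suppose that $s/(1+r)\to\infty$. By Lemma~\ref{lem:early}(b), every rule with $t=\E_0\tau\le r$ has loss at least $(1-o(1))F(t)\ge(1-o(1))F(r)$. Hence $G(0)/e^{D(r)}\to1$.

For necessity, it suffices to show that the ratio is bounded away from $1$ when $r/(1+r)\ge v_0>0$ and $s/(1+r)\le\xi_0$. All constants below depend only on $q$, $v_0$ and $\xi_0$. Take $t\ge r$ and $\tau=\tau_{F(t),k}$, and use the notation in the proof of Lemma~\ref{lem:rule}. Then $v_0\le c\le\xi_0+1$.

Choose $\epsilon\in(0,v_0/2)$ with $(q+1)\log(1-\epsilon)\ge-v_0/2$, and let $w=t-\epsilon R$. By \eqref{eq:boundary}, the rule has stopped by time $w$ whenever
\[
(\sqrt s+Y_w)^2/R\le(1-\epsilon)v_0/2 .
\]
Under $\PP_0$, the variable $(\sqrt s+Y_w)/\sqrt R$ is Gaussian with mean in $[0,\sqrt{\xi_0}]$ and variance in $[v_0/2,1]$. The displayed event therefore has probability bounded below by a positive constant. On it, $\psi(U/R)\ge\psi(1-\epsilon)>0$. Taking expectations in \eqref{eq:Z} gives $\E_0U\le(1-\delta)R$ for a constant $\delta\in(0,1)$.

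We may thus take $R=(1+r)/(1-\delta)$ and still have $\E_0\tau\le r$. Letting $k\to\infty$ gives $V(0,r)\le F(t)\le(1-\delta)^aF(r)$, as required. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:two}}
\label{app:two}

For a two-stage rule, $\tau_1$ depends only on $\omega$, and $U=1+\tau_2$ is known at time $\tau_1$. Hence the loss equals $\E_p[h_{\tau_1}U^{-a}]$.

(a) As a function of $r$, $V^{(2)}$ is convex and positive, and it decreases to zero. It therefore has a negative subgradient at each $r>0$, and
\[
V^{(2)}(p,r)=\sup_{c>0}\ \inf\ \E_p\big[h_{\tau_1}U^{-a}+c\,(U-1-r)\big],
\]
where the infimum is over all two-stage rules with no budget constraint. In this infimum $\tau_1=t$ may be taken deterministic. Pointwise minimization over $U\ge1+t$ gives the stated $U$, which is bounded because $h_t\le1/p$.

(b) Observe for time $t$, and for a further time $t$ if $Y_t>0$. Put $\pi_1=\PP_1(Y_t>0)$ and $\pi_p=\PP_p(Y_t>0)$. As $t\to0$,
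\[
1-\E_1U^{-a}=at(1+\pi_1)-O(t^2),\qquad\E_p\tau_2=t(1+\pi_p),\qquad\pi_1-\pi_p\sim(1-p)\sqrt{\frac{st}{2\pi}} .
\]
For a small fixed $t$ we thus have $1-\E_1U^{-a}=a'\,\E_p\tau_2$ with $a'>a$. For small $r$, use this rule with probability $r/\E_p\tau_2$ and otherwise observe nothing. The loss is $1-a'r$, so $G^{(2)}(p)\ge1+(a'-a)r-O(r^2)$.

(c) Since $a\gamma=1-\gamma$, H\"older's inequality gives, for any feasible two-stage rule,
\[
\E\,C_p^\gamma(\tau_1)=\E_p\big[(h_{\tau_1}U^{-a})^\gamma U^{1-\gamma}\big]\le\big(\E_1U^{-a}\big)^\gamma(1+r)^{1-\gamma}.
\]
By \eqref{eq:CD} and a Gaussian integration,
\[
C_p^\gamma(t)\ge C_0^\gamma(t)=\sqrt{\frac{(1+t)^{1-\gamma}}{1+(1-\gamma)t}}\,\exp\left(-\frac{\gamma(1-\gamma)st}{2(1+(1-\gamma)t)}\right)\ge e^{-\gamma\varphi(t)},
\]
where
\[
\varphi(t)=\frac12\log(1+t)+\frac{(1-\gamma)st}{2(1+(1-\gamma)t)} .
\]
The function $\varphi$ is concave and increasing, and $\E\tau_1\le r$. Jensen's inequality gives $\E\,C_p^\gamma(\tau_1)\ge e^{-\gamma\varphi(r)}$. Hence $G^{(2)}(p)\le e^{\varphi(r)}$, and Proposition~\ref{prop:reduce} yields \eqref{eq:two}. \hfill\IEEEQED

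\end{document}
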